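\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\koniec}{\begin{flushright} $\Box$ \end{flushright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\bf e}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[Veronese webs, Einstein--Weyl geometry and the wave equation]{Veronese webs, Einstein--Weyl geometry and null solutions of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dunajski and Kry\'nski: Veronese webs in three dimensions are equivalent to Lorentzian hyper--CR Einstein--Weyl structures, and each such structure has an explicit local form built from a solution of the dispersionless Hirota equation. We read the Hirota equation as the wave equation of a Weyl connection. One identity between differential forms shows that the first integrals of all the foliations of the web solve this same wave equation, and the Einstein--Weyl condition follows without computing the Ricci tensor.
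\end{abstract}
\maketitle

\section{Introduction}
A Veronese web on a three--manifold is a one--parameter family of foliations by surfaces whose conormals at each point sweep out a conic \cite{GZ}. A field of conics is also a Lorentzian conformal structure. Dunajski and Kry\'nski \cite[Theorem 2.1]{DK} proved that this leads to a bijection between Veronese webs and hyper--CR Einstein--Weyl structures, and expressed the latter through solutions of the dispersionless Hirota equation. They find the Weyl connection by passing to four dimensions and applying the Jones--Tod reduction \cite{JT}, verify the Einstein--Weyl equations by direct computation, and appeal to theorems of Cartan \cite{Cartan} and Zakharevich \cite{Zah}. There are other routes. Kry\'nski \cite{Kr} obtains the connection from a theory of paraconformal structures and point invariants of ODEs. The general constructions of \cite{FK,CK} lead from a Lax pair to totally geodesic null surfaces, and then use Cartan's criterion. One can also work with the structure equations of Gauduchon and Tod \cite{GT,DGS}, which leaves a curvature computation and a linear system for the Weyl one--form.

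The purpose of this note is to give a proof which needs only the Frobenius theorem and the formula for a Weyl connection. It rests on two observations. A foliation by null surfaces is totally geodesic exactly when its first integral solves the scalar wave equation of the connection. For a Veronese web in Hirota coordinates, this wave equation is the identity $d(\rho\,dw)\wedge dw=0$ in disguise. In Section \ref{section_main} we use these facts to prove the theorem (Theorem \ref{theorem_web}). Section \ref{section_unique} is a supplement on which the proof does not depend. It shows that the correspondence remains bijective on local isomorphism classes if `hyper--CR' is understood as a property of an Einstein--Weyl space rather than as a structure on it.

Several ingredients are known. The normal form of the web is due to Zakharevich \cite{Zah}, and our derivation is close to that of Kruglikov and Panasyuk \cite{KP}. Ferapontov and Kruglikov \cite{FK} remarked that their formula for the Weyl one--form identifies the symbol of the PDE with the Weyl wave operator, and this is the connection we use. A linear second order equation for twistor functions appears, in other coordinates, in \cite[Section 3]{DK}. Lemma \ref{lemma_null} combines the easy half of Cartan's criterion with a null analogue of the relation between harmonic morphisms and geodesic fibres (see \cite{LP} for Weyl spaces). Our contribution is to use the wave equation as the test for total geodesy, and to verify it for all leaves at once by the identity (\ref{key}).

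\section{Einstein--Weyl structures from Veronese webs}
\label{section_main}
Fix distinct non--zero constants $a, b$. The dispersionless Hirota equation for a function $w(x, y, z)$ with $w_xw_yw_z\neq 0$ is
\be
\label{hirota}
\Hi:=(b-a)\,w_xw_{yz}+a\,w_yw_{zx}-b\,w_zw_{xy}=0,
\ee
and the local form of \cite{DK}, which we shall derive, is
\be
\label{ew_final}
\begin{split}
h&=\frac{w_x}{w_yw_z}dx^2+\frac{a^2\,w_y}{(a-b)^2\,w_xw_z}dy^2+\frac{b^2\,w_z}{(a-b)^2\,w_xw_y}dz^2\\
&\quad+\frac{2a}{(a-b)\,w_z}dxdy-\frac{2b}{(a-b)\,w_y}dxdz+\frac{2ab}{(a-b)^2\,w_x}dydz,\\
\omega&=-\frac{w_{xx}}{w_x}dx-\frac{w_{yy}}{w_y}dy-\frac{w_{zz}}{w_z}dz.
\end{split}
\ee

We first recall the definitions. All objects are smooth, and conformal factors of either sign are allowed. A local coframe $e^1, e^2, e^3$ on a three--manifold $B$ gives plane fields
\[
\Pi_\lambda=\ker\e(\lambda),\qquad \e(\lambda)=e^3+\lambda e^2+\lambda^2e^1,\qquad \e(\infty)=e^1,
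\]
labelled by $\lambda\in\RP^1$. We identify families which differ by a constant M\"obius transformation of $\lambda$. The forms $\e(\lambda)$ sweep out a non--degenerate conic in each $\PP(T^*_pB)$, so the $\Pi_\lambda$ are the null planes of exactly one Lorentzian conformal structure. The family is a \emph{Veronese web} if each $\Pi_\lambda$ is tangent to a foliation $\F_\lambda$.

A \emph{Weyl structure} is a conformal class $[h]$ with a torsion--free connection $D$ such that $Dh=\omega\otimes h$. Any pair $(h, \omega)$ gives exactly one such connection,
\be
\label{connection}
D_XY=\nabla_XY-\tfrac12\big(\omega(X)Y+\omega(Y)X-h(X, Y)\,\omega^\sharp\big),
\ee
where $\nabla$ is the Levi--Civita connection of $h$. The structure is \emph{Einstein--Weyl} if the symmetrised Ricci tensor of $D$ is proportional to $h$. Equivalently, $\Ric(K, K)=0$ for all null vectors $K$.

Write the null planes of $[h]$ as a family $\Pi_\lambda$, and let $V_1, V_2, V_3$ be dual to the coframe. The Lax pair of the structure consists of the horizontal lifts, to the bundle of null planes, of the vectors $V_1-\lambda V_2$ and $V_2-\lambda V_3$ spanning $\Pi_\lambda$. As in \cite{D1,DK}, a \emph{hyper--CR Einstein--Weyl structure} is an Einstein--Weyl structure with a family $\Pi_\lambda$ for which these lifts have no $\p_\lambda$ terms. This says that for each constant $\lambda$
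\be
\label{hypercr}
D_XY\in\Pi_\lambda\qquad\mbox{for all sections $X, Y$ of $\Pi_\lambda$}.
\ee
Since $D$ is torsion--free, (\ref{hypercr}) gives $[X, Y]\in\Pi_\lambda$. Thus the $\Pi_\lambda$ form a Veronese web with totally geodesic leaves. The task is to show that every web arises from exactly one such structure, and to find it.

\subsubsection*{The wave operator}
Let $\Delta$ be the Laplacian of $h$. By (\ref{connection}), the trace of the Hessian of $D$ is
\be
\label{wave}
\square f:=h^{ij}D_iD_jf=\Delta f-\tfrac12\,\omega^i\p_if.
\ee
\begin{lemma}
\label{lemma_null}
Let $f$ be a function on a three--dimensional Lorentzian Weyl manifold whose gradient $K$ is null and nowhere zero. The level surfaces of $f$ are totally geodesic if and only if $\square f=0$. In that case $\Ric(K, K)=0$.
\end{lemma}
\noindent{\bf Proof.} Take $h$ of signature $(++-)$. Complete $K$ to a frame $K, M, N$ with $h(K, N)=h(M, M)=1$ and all other products zero, so that $K$ and $M$ are tangent to the level surfaces. The Hessian $S=Ddf$ is symmetric, and differentiating $h^{-1}(df, df)=0$ gives $S(K, \cdot)=0$. Hence
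\[
\square f=2S(K, N)+S(M, M)=S(M, M),
\]
and this is the only component of $S$ along the level surfaces which can be non--zero. For tangent vector fields $S(X, Y)=-df(D_XY)$, so the first claim follows.

Now let $R$ be the curvature of $D$. As $R(K, K)=0$, the trace of $X\mapsto R(X, K)K$ is
\[
\Ric(K, K)=h(R(N, K)K, K)+h(R(M, K)K, M).
\]
The first term vanishes because $D$ preserves the null cone. Along a totally geodesic level surface $D$ preserves the tangent plane, and hence its orthogonal line $\R K$. So $R(M, K)K\in\R K$, and the second term vanishes too.
\koniec

\subsubsection*{The Hirota equation}
Put
\[
(\lambda_1, \lambda_2, \lambda_3)=(0, b, a),\qquad c_k=\lambda_i-\lambda_j,\qquad P(\lambda)=(\lambda-\lambda_1)(\lambda-\lambda_2)(\lambda-\lambda_3).
\]
Here and in the sums $\cyc$ the triple $(i, j, k)$ is a cyclic permutation of $(1, 2, 3)$. Thus $(c_1, c_2, c_3)=(b-a, a, -b)$ and $\sum c_k=\sum c_k\lambda_k=0$. With $(x^1, x^2, x^3)=(x, y, z)$ and subscripts on $w, f, \psi$ denoting derivatives, $\Hi=\cyc c_kw_kw_{ij}$. We shall twice use the formula
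\be
\label{curl}
d\Big(\sum_i q_if_i\,dx^i\Big)\wedge\beta=\cyc(q_j-q_i)f_{ij}\,\beta_k\;\nu,\qquad \nu=dx\wedge dy\wedge dz,
\ee
valid for any constants $q_i$, function $f$ and one--form $\beta=\sum\beta_kdx^k$.

Given a Veronese web, let $x^1, x^2, x^3, w$ be local first integrals, with non--zero differentials, of $\F_{\lambda_1}, \F_{\lambda_2}, \F_{\lambda_3}, \F_\infty$. The three forms $\e(\lambda_i)$ are independent, so the $x^i$ are coordinates. Rescale the coframe so that $e^1=dw$. The $dx^i$ component of $\e(\lambda)$ is then a quadratic in $\lambda$ with leading coefficient $w_i$ which vanishes at $\lambda_j$ and $\lambda_k$. Therefore
\be
\label{normal}
\e(\lambda)=\cyc(\lambda-\lambda_j)(\lambda-\lambda_k)\,w_i\,dx^i,
\ee
and $w_i\neq0$ because $\e(\lambda_i)\neq0$. Conversely, the coefficients of (\ref{normal}) form a coframe for any $w$ with $w_1w_2w_3\neq 0$. Formula (\ref{curl}) with $q_i=(\lambda-\lambda_j)(\lambda-\lambda_k)$, for which $(q_j-q_i)q_k=-c_kP(\lambda)$, gives
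\[
d\e(\lambda)\wedge\e(\lambda)=-P(\lambda)\,\Hi\,\nu.
\]
So (\ref{normal}) is a Veronese web if and only if $w$ solves (\ref{hirota}).

\subsubsection*{The Weyl structure}
Let $w$ be a solution, and define a metric $g$ by its inverse
\[
(g^{ij})=\begin{pmatrix}0&c_3w_3&c_2w_2\\ c_3w_3&0&c_1w_1\\ c_2w_2&c_1w_1&0\end{pmatrix},
\qquad \det(g^{ij})=2c_1c_2c_3\,w_1w_2w_3\neq 0.
\]
It represents the conformal structure of the web, since
\[
g^{-1}\big(\e(\lambda), \e(\lambda)\big)=2w_1w_2w_3\,P(\lambda)\sum_kc_k(\lambda-\lambda_k)=0.
\]
Use $g$ as the representative metric in (\ref{wave}). By Lemma \ref{lemma_null}, the three foliations $\F_{\lambda_i}$ are totally geodesic if and only if $\square x^i=0$, that is
\be
\label{omega}
\omega^i=2\Delta x^i.
\ee
This singles out one Weyl connection $D$. Its wave operator has no first order terms, so $\square f=2\cyc c_kw_kf_{ij}$. In particular $\square w=2\Hi=0$. Moreover (\ref{curl}), now with $q_i=\lambda-\lambda_i$, gives for every $\lambda\in\R$ and every $f$
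\be
\label{key}
(\square f)\,\nu=2\,d\Big(\sum_i(\lambda-\lambda_i)f_i\,dx^i\Big)\wedge dw.
\ee
Let $\psi$ be a first integral of $\F_\lambda$, so that $d\psi=\mu\,\e(\lambda)$ for a non--vanishing function $\mu$. By (\ref{normal}),
\[
\sum_i(\lambda-\lambda_i)\psi_i\,dx^i=\mu P(\lambda)\,dw,
\]
and so (\ref{key}) yields $\square\psi=0$.

Lemma \ref{lemma_null} now applies to every foliation of the web. All the leaves are totally geodesic, which is (\ref{hypercr}). Every null vector is normal to a leaf, so the Ricci tensor vanishes on the null cone. Thus $([g], D)$ is a hyper--CR Einstein--Weyl structure.

\subsubsection*{The explicit form}
With $u_i=c_iw_i$, inverting the matrix $(g^{ij})$ gives
\[
g=\cyc\Big(\frac{dx^idx^j}{u_k}-\frac{u_k\,(dx^k)^2}{2u_iu_j}\Big).
\]
The metric $h$ in (\ref{ew_final}) is $2ab\,g/(b-a)$, and a constant factor does not change $\omega$. The volume density of $g$ is a constant multiple of $|w_1w_2w_3|^{-1/2}$, so (\ref{omega}) reads $\omega^i=\sum_j\big(2\p_jg^{ij}-g^{ij}\p_j\ln|w_1w_2w_3|\big)$. Using $c_2+c_3=-c_1$ we find
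\begin{align*}
\omega^1&=2(c_2+c_3)w_{23}-c_3w_3\Big(\frac{w_{12}}{w_1}+\frac{w_{22}}{w_2}+\frac{w_{23}}{w_3}\Big)-c_2w_2\Big(\frac{w_{13}}{w_1}+\frac{w_{23}}{w_2}+\frac{w_{33}}{w_3}\Big)\\
&=-\frac{\Hi}{w_1}-\sum_jg^{1j}\,\frac{w_{jj}}{w_j},
\end{align*}
and cyclically. As $\Hi=0$, lowering the index gives $\omega_j=-w_{jj}/w_j$, as in (\ref{ew_final}).

The web forced both the conformal class and, through (\ref{omega}), the connection. The local Weyl structures therefore agree on overlaps, and the construction is inverse to the one which takes a hyper--CR structure to its web. This proves the theorem of \cite{DK}.
\begin{theo}
\label{theorem_web}
A three--dimensional Veronese web has exactly one Weyl structure for which its leaves are null and totally geodesic. This assignment is a bijection from Veronese webs onto Lorentzian hyper--CR Einstein--Weyl structures. Each such structure is given near any point by {\em(\ref{ew_final})}, where $w$ solves {\em(\ref{hirota})} and $w_xw_yw_z\neq0$, and each such $w$ gives a hyper--CR Einstein--Weyl structure.
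\end{theo}

\section{Einstein--Weyl spaces with two webs}
\label{section_unique}
We have counted the family $\Pi_\lambda$ as a part of the hyper--CR structure, and it cannot always be recovered from $([h], D)$. On $SL(2, \R)$ the left cosets and the right cosets of the Borel subgroups form two different Veronese webs, both null and totally geodesic for the bi--invariant metric. This is the only kind of ambiguity. The Riemannian version of this fact is known \cite{GT,CP}, and we adapt the argument, which is based on the flat connection of Gauduchon and Tod.
\begin{prop}
\label{prop_two}
Let two Veronese webs, given by coframes on a connected manifold $B$, have the same Einstein--Weyl structure. Then either they coincide, or $D$ is the Levi--Civita connection of a metric of constant curvature in $[h]$, and the local geodesic symmetry about any point exchanges the two webs.
\end{prop}
\noindent{\bf Proof.} Fix an orientation and a metric $h$ of signature $(++-)$, with vector product $\times$. The connection $D^0_XY=D_XY+\frac12\omega(X)Y$ preserves $h$. Scale the coframe of the first web so that $h=(e^2)^2-4e^1e^3$, and let $D^1$ be the flat connection which makes this coframe parallel. The web consists of the $D^1$--parallel fields of null planes. As $D^1$ also preserves $h$, we have $D^1_XY=D^0_XY+A(X)\times Y$ for some endomorphism $A$.

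Let $K$ be a $D^1$--parallel null vector field, and let $X\perp K$. The leaves are totally geodesic, so $D^0_XK=-A(X)\times K$ is a multiple of $K$, which means that $A(X)\perp K$. Thus $A$ preserves every null plane, and is multiplication by a function $\kappa$:
\be
\label{gt}
D^1_XY=D^0_XY+\kappa\,X\times Y.
\ee
The second web gives a function $\kappa'$ in the same way. Put $s=\kappa'-\kappa$. The torsion of $D^1$ is $\frac12(\omega(X)Y-\omega(Y)X)+2\kappa\,X\times Y$, so the flatness of both $D^1$ and $D^1_X+sX\times$ gives
\[
\sigma(X)Y-\sigma(Y)X+s(\kappa+\kappa')\,X\times Y=0,\qquad \sigma=ds+\tfrac12s\,\omega.
\]
Taking $X, Y$ from an orthonormal frame shows that $\sigma=0$ and $s(\kappa+\kappa')=0$. By the first equation $s$ vanishes everywhere or nowhere. If it vanishes, the webs coincide. Otherwise $\kappa'=-\kappa$ and $D(s^2h)=0$. The metric $s^2h$ is then Einstein, and so has constant curvature. Taking it as $h$ makes $\omega=0$ and $\kappa$ constant. The geodesic symmetry is a local isometry which reverses the orientation, so it replaces $\kappa$ by $-\kappa$ in (\ref{gt}) and exchanges the webs.
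\koniec
Hence two germs of Veronese webs are isomorphic if and only if the germs of their Einstein--Weyl structures are isomorphic, and Theorem \ref{theorem_web} is also a bijection on local isomorphism classes when the family $\Pi_\lambda$ is forgotten. The derivation of (\ref{gt}) can be reversed: if a connection of this form is flat, its parallel null planes satisfy (\ref{hypercr}). The Lax pair definition of the hyper--CR class used here and in \cite{DK} therefore agrees with the Lorentzian form of the definition by a flat connection in \cite{GT,CP}.

\end{document}
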